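\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

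\title[Noetherian crossed products and amenability]
{Noetherian crossed products and amenability of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lie algebras over a field of characteristic zero that have a Noetherian crossed product: they are the amenable ones. We prove that a crossed product $R*U(L)$, with arbitrary coefficients, action and cocycle, satisfies the strong rank condition if and only if $R$ does and $L$ is amenable. This is the Lie counterpart of a theorem of Kropholler and Lorensen on group graded rings. In any characteristic, we attach to $L$ a generic crossed product over a division algebra. It is a hereditary domain, and we show that it is Noetherian if and only if $L$ is amenable.
\end{abstract}

\maketitle

\section*{Introduction}

It is an old problem to decide what the Noetherian property of a group algebra or of an enveloping algebra says about the underlying group or Lie algebra. For groups there is a general restriction. Tamari \cite{Ta} showed that the group algebra of an amenable group satisfies the Ore condition if it is a domain, and the converse was obtained by Bartholdi and Kielak \cite{Ba2}. Kropholler and Lorensen \cite{KL} extended this to crossed products: a ring strongly graded by a group $G$, whose identity component is a domain, satisfies the strong rank condition if and only if that component does and $G$ is amenable. In particular, $G$ is amenable if the ring is Noetherian.

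\smallskip
For a Lie algebra $L$, Sierra and Walton \cite{SW} conjectured that $U(L)$ is Noetherian only when $\dim L<\infty$. The results in this direction, see \cite{SW, AM, Ma, ST}, rely on gradings, subalgebras or central elements. Amenability of algebras was introduced by Elek \cite{El}, and its theory for Lie algebras was developed by Bartholdi \cite{Ba3, Ba4}. In this paper we solve, in characteristic zero, the corresponding problem for crossed products $R*U(L)$: \emph{which Lie algebras have a crossed product that is Noetherian, or that merely satisfies the strong rank condition?}

\smallskip
Our first main result, Theorem \ref{th:src}, says that $R*U(L)$ satisfies the strong rank condition if and only if $R$ does and $L$ is amenable. Nothing is assumed about the algebra $R$, the action or the cocycle. When $R$ is a domain and the field is algebraically closed, the statement extends to all cocommutative Hopf algebras, Corollary \ref{cor:cocomm}. Our second main result, Theorem \ref{th:noeth}, says that amenability is the only obstruction. Every amenable Lie algebra, for instance the Witt algebra, has a crossed product over a division algebra that is a hereditary Noetherian domain. This crossed product is defined for every $L$, and in any characteristic it is Noetherian exactly when $L$ is amenable. We do not prove Theorem \ref{th:src} in positive characteristic, and our results do not decide the conjecture of Sierra and Walton.

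\smallskip
The argument for groups inspects one well chosen point in the support of a solution of a linear system. It does not carry over, because $U(L)$ has a single simple subcoalgebra. In Section \ref{sec:wedge} we work instead in a tensor product of two modules, and measure a solution by the smallest wedge that contains it. The outcome is Theorem \ref{th:system}: there is a linear system with more unknowns than equations that has only the zero solution in the tensor product of any two sufficiently expanding modules. The modules need not satisfy any relations, and this is what allows arbitrary coefficients and cocycles. The system is built from mutually unbiased bases and Trevisan's extractor \cite{Tr}. Combining such bases with an extractor is an idea of Indyk \cite{In}, taken up in quantum information theory in \cite{FHS, BFW}. Section \ref{sec:crossed} contains the applications to crossed products.

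\subsection*{Conventions and notations}
We work over a field $\ku$. Associative algebras are unital and nonzero. We refer to \cite{Mo, Sw} for Hopf algebras. An algebra $T$ satisfies the \emph{strong rank condition} if every $n\times m$ matrix over $T$ with $n<m$ annihilates a nonzero column in $T^m$. Right Noetherian algebras satisfy it, and a domain satisfies it if and only if it is right Ore; see \cite[\S\S 1, 10]{La}. We write $[n]=\{1,\dots,n\}$, and $\E$ denotes the average over a finite set.

\smallskip
Let $V$ be a finite dimensional vector space and $\ku\langle V\rangle$ its tensor algebra. A \emph{$V$-space} is a vector space $M$ with a linear map $V\to\End M$, that is, a left $\ku\langle V\rangle$-module. An element $x\in V$ acts on a tensor product of $V$-spaces as $x\otimes 1+1\otimes x$. We say that $M$ is \emph{$\lambda$-expanding} if
$$\dim (A+VA)\ge\lambda\dim A$$
for every finite dimensional subspace $A\subseteq M$. We put $x^{-1}A=\{a\in M: xa\in A\}$.

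\section{Wedges in tensor products}\label{sec:wedge}

In this section $\ku$ has characteristic $0$ and $V$ has a basis $\xi_1,\dots,\xi_c$, with $c\geq 1$. For subspaces $A\subseteq M$ and $B\subseteq N$ we set
$$A\wedge B=A\otimes N+M\otimes B\subseteq M\otimes N.$$
When $M=N$ is a coalgebra, the preimage of this space under the comultiplication is Sweedler's wedge \cite[\S 9.0]{Sw}.

\begin{definition}
Let $\kappa>0$. The \emph{wedge rank} of a finite dimensional subspace $F\subseteq M\otimes N$ is
$$\nu_\kappa(F)=\min\{\kappa\dim A+\dim B : F\subseteq A\wedge B\}.$$
\end{definition}

For $\kappa=1$ this is the noncommutative rank of $F$ \cite{FR}. Clearly $\nu_\kappa(F+F')\le\nu_\kappa(F)+\nu_\kappa(F')$, and $\nu_\kappa(F)=0$ only if $F=0$. The next two lemmas allow us to make one side of a wedge much smaller while at most doubling the other.

\begin{lemma}\label{lem:wedge}
Let $M,N$ be $V$-spaces, $x\in V$ and $f\in A\wedge B$.
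\begin{enumerate}
\item[(i)] Both $f$ and $xf$ lie in $(A+xA)\wedge(B+xB)$.
\item[(ii)] If $xf\in A\wedge B$, then $f\in(A\cap x^{-1}A)\wedge(B+xB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate. For (ii), put $B'=B+xB$. Then $(1\otimes x)f\in A\wedge B'$, and so $(x\otimes 1)f\in A\wedge B'$. Let $\bar f$ be the image of $f$ in $M\otimes N/B'$. Both $\bar f$ and $(x\otimes1)\bar f$ lie in $A\otimes N/B'$. Hence $\bar f\in(A\cap x^{-1}A)\otimes N/B'$.
\end{proof}

Consider the set $S=\{\sum_i s_i\xi_i : s_i\in[2^{16}]\}\subseteq V$, which has $2^{16c}$ elements.

\begin{lemma}\label{lem:mix}
If $M$ is $2^{17}$-expanding and $A\subseteq M$ is finite dimensional, then
$$\E_{x\in S}\dim(A\cap x^{-1}A)\le 2^{-15}\dim A.$$
\end{lemma}

\begin{proof}
For $x\in V$ let $\phi_x:A\to M/A$ be the induced map; its kernel is $A\cap x^{-1}A$. Choose $z\in V$ such that $r=\rk\phi_z$ is maximal, and put $A_0=\ker\phi_z$. Then $\phi_x(A_0)\subseteq\phi_z(A)$ for all $x$. Otherwise $\phi_z+t\phi_x$ would have rank greater than $r$ for all but finitely many $t\in\ku$. Thus $A_0+VA_0\subseteq A+zA$, which gives $\dim A_0\le 2^{-16}\dim A$.

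Take an $r\times r$ minor of $\phi_x$ that is nonzero at $z$. It is a polynomial of degree $r$ on $V$, and it vanishes at $x$ with multiplicity at least $r-\rk\phi_x$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the average multiplicity of a nonzero polynomial of degree $r$ on a grid of side $s$ is at most $r/s$. Hence $\E_{x\in S}(r-\rk\phi_x)\le 2^{-16}\dim A$. Finally, $\dim\ker\phi_x=\dim A_0+r-\rk\phi_x$.
\end{proof}

The rest of the section is devoted to the following result.

\begin{theorem}\label{th:system}
There is an $n\times m$ matrix $X$ over $\ku\langle V\rangle$, with $n<m$, such that
$$X:(M\otimes N)^m\to(M\otimes N)^n$$
is injective for all $2^{17}$-expanding $V$-spaces $M$ and $N$.
\end{theorem}

We would like to apply Lemma \ref{lem:mix} to many random elements of $S$. Imposing a full set of equations for each random choice would give too many equations. So each choice will see only a small subspace of the unknowns, and these subspaces must still detect the wedge rank.

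\smallskip
Fix integers $\ell$ and $h$ with $1\le h\le\ell^3$, and put
$$d=4^{\ell^4},\qquad \eta=1/20,\qquad \Omega=\{\pm1\}^h.$$
Throughout, $\ell$ is assumed to exceed a suitable absolute constant.

\subsection{Sampling families of projections}

Hilbert spaces are complex and finite dimensional, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The positive part of a Hermitian operator $Y$ is denoted by $Y_+$. The function $\Tr Y_+=\max_{0\le P\le1}\Tr(PY)$ is subadditive and positively homogeneous.

The next lemma is an operator form of the fact that Trevisan's extractor \cite{Tr} resists quantum side information \cite{DPVR}. We give a direct proof. Its first step follows the method of K\"onig and Terhal \cite{KT}.

\begin{lemma}\label{lem:sampler}
There are a set $\Sigma$ with at most $2^{\ell/4}$ elements and a map $e:[d]\times\Sigma\to\Omega$ with the following property. If $(p_\omega)_{\omega\in\Omega}$ are orthogonal projections on a Hilbert space $A$ and $\bar p=\E_\omega p_\omega$, then
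$$\sum_{t\in[d]}\Tr\big(\E_\sigma p_{e(t,\sigma)}-\bar p-\eta\big)_+\le d^{1/8}\dim A.$$
\end{lemma}

\begin{proof}
Let $u$ be a prime with $\sqrt\ell/4\le u\le\sqrt\ell/2$, and put $\theta=\eta/h$. There are functions $\chi_t:\{0,1\}^u\to\{\pm1\}$, $t\in[d]$, such that
$$|\E_s\chi_t(s)\chi_{t'}(s)|\le\theta^2/2\qquad\text{for } t\ne t'.$$
Indeed, by Hoeffding's inequality, independent random functions fail with probability at most $d^2\exp(-2^u\theta^4/8)$, which is less than $1$ for large $\ell$.

\medskip
\emph{Step 1.} Let $q(s)$, $s\in\{0,1\}^u$, be Hermitian operators on $A$ of norm at most $1$, and put $\hat q(t)=\E_s\chi_t(s)q(s)$. We claim that
\begin{equation}\label{eq:onebit}
\sum_t\Tr(\hat q(t)-\theta)_+\le2\theta^{-2}\dim A.
\end{equation}
Let $P_t$ be the spectral projection of $\hat q(t)$ for the eigenvalues greater than $\theta$. Put $G=\sum_tP_t$ and $r=\Tr G$. The left side of \eqref{eq:onebit} is at most $r$. Set $Q_t=G^{-1/4}P_tG^{-1/4}$, with inverses taken on the range of $G$. Then
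$$\theta r\le\sum_t\Tr(\hat q(t)P_t)=\E_s\Tr\Big(G^{1/4}q(s)G^{1/4}\sum_t\chi_t(s)Q_t\Big).$$
We have $\|G^{1/4}q(s)G^{1/4}\|_2^2\le\|G^{1/2}q(s)\|_2^2\le r$. The numbers $\Tr(Q_tQ_{t'})$ are nonnegative, and their sum over all pairs is $\Tr G=r$. Moreover,
$$\sum_t\Tr Q_t^2\le\sum_t\Tr(G^{-1/2}P_tG^{-1/2})\le\dim A.$$
Therefore $\E_s\|\sum_t\chi_t(s)Q_t\|_2^2\le\dim A+\theta^2r/2$. The Cauchy--Schwarz inequality gives $\theta^2r^2\le r(\dim A+\theta^2r/2)$, and \eqref{eq:onebit} follows.

\medskip
\emph{Step 2.} Since $u^7\ge h$, we can choose $h$ distinct polynomials of degree at most $6$ over $\Ff_u$. Their graphs $\Gamma_1,\dots,\Gamma_h\subseteq\Ff_u^2$ meet pairwise in at most $6$ points. Let $\Sigma=\{0,1\}^{\Ff_u^2}$. For $\sigma\in\Sigma$ let $\sigma_i\in\{0,1\}^u$ be the restriction of $\sigma$ to $\Gamma_i$, indexed by the first coordinate. Define
$$e(t,\sigma)=(\chi_t(\sigma_1),\dots,\chi_t(\sigma_h)).$$
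Averaging over one coordinate of $\omega$ at a time, we write
$$p_\omega-\bar p=\sum_{i=1}^h\omega_i\,q_i(\omega_1,\dots,\omega_{i-1}),$$
where the values of $q_i$ are Hermitian of norm at most $1$. For each $i$ split $\sigma$ into $s=\sigma_i$ and its restriction $\tau$ to the complement of $\Gamma_i$. Put
$$q_{i,\tau,t}(s)=q_i(\chi_t(\sigma_1),\dots,\chi_t(\sigma_{i-1})).$$
Then
$$\E_\sigma p_{e(t,\sigma)}-\bar p-\eta=\sum_{i=1}^h\E_\tau\big(\hat q_{i,\tau,t}(t)-\theta\big).$$
Fix $i$ and $\tau$. For $j<i$, the sign $\chi_t(\sigma_j)$ is a function of the at most $6$ coordinates of $s$ that lie in $\Gamma_i\cap\Gamma_j$. There are at most $2^{64}$ such functions. Hence, as $t$ varies, $q_{i,\tau,t}$ runs over at most $2^{64h}$ operator valued functions. We apply \eqref{eq:onebit} to each of them and use subadditivity. The sum in the statement is then at most $h\,2^{64h}\cdot2\theta^{-2}\dim A$. For large $\ell$ this is at most $2^{\ell^4/4}\dim A=d^{1/8}\dim A$.
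\end{proof}

\subsection{Subspaces that detect the wedge rank}

Consider three orthonormal bases of $\Qq^4$: the standard one, and the rows of
$$\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad
\frac12\begin{pmatrix}-1&1&1&1\\1&-1&1&1\\1&1&-1&1\\1&1&1&-1\end{pmatrix}.$$
Vectors from different bases have inner product $\pm1/2$. Taking tensor powers we get three orthonormal bases $(v_{i,t})_{t\in[d]}$ of $\Qq^d$, $i\in[3]$, such that
\begin{equation}\label{eq:mub}
\langle v_{i,t},v_{j,t'}\rangle^2=1/d\qquad\text{for } i\ne j.
\end{equation}
For $\omega\in\Omega$ let $E_\omega\subseteq\ku^d$ be the span of those $v_{i,t}$ for which $e(t,\sigma)=\omega$ for some $\sigma$. Then
\begin{equation}\label{eq:count}
\sum_\omega\dim E_\omega\le3d\,|\Sigma|<2^\ell d.
\end{equation}

\begin{proposition}\label{prop:detect}
Let $M,N$ be vector spaces, $y:\ku^d\to M\otimes N$ a linear map and $2^{-16\ell}\le\kappa\le1$. Then
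$$\nu_\kappa(y(\ku^d))\le20\;\E_\omega\,\nu_\kappa(y(E_\omega)).$$
\end{proposition}

\begin{proof}
Choose wedges $A_\omega\wedge B_\omega\supseteq y(E_\omega)$ that realize the wedge ranks. We may assume that $M$ and $N$ are finite dimensional. Put $Z=N^*$ and $Z_\omega=B_\omega^\perp$, and identify $M\otimes N$ with $\Hom(Z,M)$. Then $y(E_\omega)Z_\omega\subseteq A_\omega$. The map $y$ makes $(Z,M)$ a representation of the Kronecker quiver with $d$ arrows. Define the \emph{cost} of a pair of subspaces $(Z',A')$ to be $\kappa\dim A'+\dim Z/Z'$. Then $\nu_\kappa(y(\ku^d))$ is the least cost of a subrepresentation. We must bound it by $20$ times the average cost of the pairs $(Z_\omega,A_\omega)$.

\medskip
\emph{Step 1: we may assume that $\ku=\Cc$.} All the data are defined over a finitely generated subfield $\ku_0$, which we embed in $\Cc$. The cost is a modular function. So the complex subrepresentations of least cost are closed under intersection, and there is a smallest one. It is stable under $\operatorname{Aut}(\Cc/\ku_0)$, hence defined over $\ku_0$. It gives a subrepresentation over $\ku$ of the same cost.

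\medskip
\emph{Step 2: reduction to stable representations.} Refine the Harder--Narasimhan filtration of $(Z,M)$, for the slope $\dim Z/(\dim Z+\dim M)$, to a filtration with stable quotients \cite{Ki, Re}. Let $(b_j,a_j)$ be their dimension vectors, so that $b_j/a_j\in[0,\infty]$ is weakly decreasing. The term of the filtration made of the quotients with $b_j\ge\kappa a_j$ has cost $\sum_j\min(\kappa a_j,b_j)$. Each pair $(Z_\omega,A_\omega)$ induces, in every quotient, a pair of subspaces preserved by $y(E_\omega)$. The costs of the induced pairs add up to the cost of $(Z_\omega,A_\omega)$.

It therefore suffices to assume that $(Z,M)$ is stable, with $a=\dim M$ and $b=\dim Z$ both positive, and to prove that
\begin{equation}\label{eq:stable}
\kappa\alpha+\beta\ge\eta\min(\kappa a,b),
\end{equation}
where $\alpha=\E_\omega\dim A_\omega$ and $\beta=\E_\omega\dim Z/Z_\omega$.

\medskip
\emph{Step 3: the stable case.} Suppose that \eqref{eq:stable} fails. Then
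\begin{equation}\label{eq:small}
\alpha<\eta\min(a,2^{16\ell}b),\qquad\beta<\eta\min(b,2^{16\ell}a).
\end{equation}
By King's theorem \cite[Proposition 6.5]{Ki}, stability provides Hermitian inner products on $Z$ and $M$ such that
$$\sum_ty(v_t)y(v_t)^*=\frac1a\id_M,\qquad\sum_ty(v_t)^*y(v_t)=\frac1b\id_Z$$
for one, hence for every, orthonormal basis $(v_t)$ of $\mathbb R^d$. Let $p_\omega$ and $p'_\omega$ be the orthogonal projections onto $A_\omega$ and onto the orthogonal complement of $Z_\omega$. For $v\in E_\omega$ we have $(1-p_\omega)y(v)(1-p'_\omega)=0$, and so
$$\|y(v)\|_2^2\le\|p_\omega y(v)\|_2^2+\|y(v)p'_\omega\|_2^2.$$
Summing over the three bases we obtain $3\le P+P'$, where
$$P=\sum_{i,t}\E_\sigma\|p_{e(t,\sigma)}\,y(v_{i,t})\|_2^2,\qquad
P'=\sum_{i,t}\E_\sigma\|y(v_{i,t})\,p'_{e(t,\sigma)}\|_2^2.$$
We show that $P<3/2$. Since \eqref{eq:small} is symmetric, the same argument applied to the adjoints gives $P'<3/2$, a contradiction.

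Put $\bar p=\E_\omega p_\omega$, so that $\Tr\bar p=\alpha$. If $a>d^{1/4}b$, we use $p_\omega\le|\Omega|\,\bar p$ to get
$$P\le3|\Omega|\,\alpha/a\le3\eta\,2^{\ell^3+16\ell}d^{-1/4}<1.$$

Assume now that $a\le d^{1/4}b$. The map $\psi=\sum_tv_t\otimes y(v_t):Z\to\Cc^d\otimes M$ does not depend on the orthonormal basis $(v_t)$ of $\mathbb R^d$. The positive operator $\rho=\psi\psi^*$ satisfies
$$\Tr\rho=1,\qquad\|\rho\|_2^2=1/b,\qquad\Tr(\rho(1\otimes Y))=(\Tr Y)/a\quad\text{for } Y\in\End M.$$
Set
$$K_t=\big(\E_\sigma p_{e(t,\sigma)}-\bar p-\eta\big)_+,\qquad W_i=\sum_tv_{i,t}v_{i,t}^*\otimes K_t.$$
Then $0\le K_t\le1$ and $\E_\sigma p_{e(t,\sigma)}\le\bar p+\eta+K_t$. As $\alpha<\eta a$,
$$P\le6\eta+\sum_i\Tr(\rho W_i).$$
Let $\pi$ be the spectral projection of $\sum_tK_t$ for the eigenvalues at most $d^{1/4}$. Lemma \ref{lem:sampler} gives $\Tr(1-\pi)\le d^{-1/8}a$, so $\|(1\otimes(1-\pi))\psi\|_2\le d^{-1/16}$. Put $W_i'=(1\otimes\pi)W_i(1\otimes\pi)$. Then
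$$\Tr(\rho W_i)\le\Tr(\rho W_i')+2d^{-1/16}.$$
The operator $K=\sum_t(\pi K_t\pi)^2$ satisfies $0\le K\le\sum_t\pi K_t\pi\le d^{1/4}$. By \eqref{eq:mub}, for $i\ne j$ we have
$$\|W_i'W_j'\|_2^2=\Tr(W_i'^2W_j'^2)=d^{-1}\Tr K^2\le d^{-1/2}a.$$
Hence $|\Tr(\rho W_i'W_j')|\le(a/b)^{1/2}d^{-1/4}\le d^{-1/8}$. Let $W=W_1'+W_2'+W_3'$ and $w=\Tr(\rho W)$. Since $W_i'^2\le W_i'$,
$$w^2\le\Tr(\rho W^2)\le w+6d^{-1/8},$$
and therefore $w\le1+6d^{-1/8}$. Altogether,
$$P\le1+6\eta+6d^{-1/16}+6d^{-1/8}<3/2. \qedhere$$
\end{proof}

\subsection{The linear system}

The random words below are read from a common random table along sets with small intersections, as in the generator of Nisan and Wigderson \cite{NW}.

\begin{proof}[Proof of Theorem \ref{th:system}]
Let $\ell$ be large in terms of $c$. Let $q$ be a prime with $\ell\le q\le2\ell$, and view $[\ell]$ as a subset of $\Ff_q$. Take $h=16c\ell q\le\ell^3$ and identify $\Omega$ with the set of all maps $\omega:[\ell]\times\Ff_q\to S$. Put $g=\lceil2\ell/\log_2\ell\rceil$. Then $q^g\ge4^\ell$, and $(c+1)^g\le2^\ell$ because $\ell$ is large. Choose a set $J$ of $4^\ell$ polynomials over $\Ff_q$ of degree less than $g$. Any two of them agree at fewer than $g$ points.

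For $\omega\in\Omega$, $j\in J$ and $i\in[\ell]$ put $x^j_i=\omega(i,j(i))\in S$. For $I\subseteq[\ell]$ let $x^j_I(\omega)\in\ku\langle V\rangle$ be the product of the $x^j_i$, $i\in I$, with indices decreasing from left to right.

The unknowns of our system are linear maps $y_j:\ku^d\to M\otimes N$, $j\in J$, that is, $m=4^\ell d$ elements of $M\otimes N$. The equations are
\begin{equation}\label{eq:system}
\sum_{j\in J}x^j_I(\omega)\,y_j(v)=0,
\end{equation}
for $\omega\in\Omega$, $I\subseteq[\ell]$ and $v$ in a basis of $E_\omega$. By \eqref{eq:count} their number $n$ is less than $m$. Let $(y_j)$ be a solution and $F=\sum_jy_j(\ku^d)$. We must show that $F=0$.

\medskip
Suppose that $F\subseteq A\wedge B$, with $A$ and $B$ finite dimensional, and fix $j\in J$. For $j'\ne j$ let $V_i^{j'}$ be $\ku+V$ if $j'(i)=j(i)$, and $\ku+\ku x_i^{j'}$ otherwise. The space
$$Y=\sum_{j'\ne j}V_\ell^{j'}\cdots V_1^{j'}\subseteq\ku\langle V\rangle$$
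has dimension at most $4^\ell\,2^\ell(c+1)^g\le2^{4\ell}$. It depends on $\omega$, but not on the coordinates $x_1^j,\dots,x_\ell^j$ of $\omega$. Define $A_\ell=YA$, $B_\ell=YB$ and
$$A_{i-1}=A_i\cap(x_i^j)^{-1}A_i,\qquad B_{i-1}=B_i+x_i^jB_i\qquad(i=\ell,\dots,1).$$
We claim that
$$x_I^j(\omega)\,y_j(E_\omega)\subseteq A_i\wedge B_i\qquad\text{for all } I\subseteq[i].$$
By Lemma \ref{lem:wedge}(i), $x_I^{j'}(\omega)F\subseteq A_\ell\wedge B_\ell$ for all $I$ and all $j'\ne j$. So \eqref{eq:system} gives the claim for $i=\ell$. Lemma \ref{lem:wedge}(ii), applied to the sets $I$ and $I\cup\{i\}$, takes us from $i$ to $i-1$. In particular $y_j(E_\omega)\subseteq A_0\wedge B_0$.

The space $A_i$ does not depend on the coordinate $x_i^j$. Hence Lemma \ref{lem:mix} gives $\E_\omega\dim A_{i-1}\le2^{-15}\,\E_\omega\dim A_i$. It follows that
$$\E_\omega\dim A_0\le2^{-11\ell}\dim A,\qquad\dim B_0\le2^{5\ell}\dim B.$$
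Put $\vartheta=2^{-16\ell}$. We apply Proposition \ref{prop:detect} with $\kappa=1$ to each $y_j$ and sum over $J$. This gives $\nu_1(F)\le20\cdot2^{7\ell}(\vartheta\dim A+\dim B)$. As the wedge $A\wedge B\supseteq F$ was arbitrary,
\begin{equation}\label{eq:first}
\nu_1(F)\le20\cdot2^{7\ell}\,\nu_\vartheta(F).
\end{equation}

Now exchange the roles of $M$ and $N$ in the construction. We obtain wedges $A_0'\wedge B_0'\supseteq y_j(E_\omega)$ with $\dim A_0'\le2^{5\ell}\dim A$ and $\E_\omega\dim B_0'\le2^{-11\ell}\dim B$. Proposition \ref{prop:detect} with $\kappa=\vartheta$ gives $\nu_\vartheta(F)\le20\cdot2^{7\ell}\vartheta(\dim A+\dim B)$. Hence
\begin{equation}\label{eq:second}
\nu_\vartheta(F)\le20\cdot2^{7\ell}\,\vartheta\,\nu_1(F).
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, $\nu_1(F)\le400\cdot4^{-\ell}\nu_1(F)$. Therefore $F=0$.
\end{proof}

\section{Crossed products by Lie algebras}\label{sec:crossed}

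In this section $\ku$ is arbitrary unless otherwise stated. An algebra $H$ is \emph{amenable} \cite{El} if for every finite dimensional $F\subseteq H$ and every $\epsilon>0$ there is a nonzero finite dimensional $A\subseteq H$ with
$$\dim(A+FA)\le(1+\epsilon)\dim A.$$
It is enough to consider those $F$ that lie in a fixed generating subspace, because $\dim(F^{j+1}A/F^jA)\le(\dim F)^j\dim(FA/A)$ when $1\in F$. A Lie algebra $L$ is amenable if $U(L)$ is. We shall use three results of Bartholdi.

\begin{theorem}\label{th:bartholdi}
\begin{enumerate}
\item[(i)] \cite[Theorem 1.1]{Ba3} In an amenable cocommutative Hopf algebra, the spaces $A$ can be chosen to be subcoalgebras.
\item[(ii)] \cite[Theorem 2.5]{Ba3} The middle term of a cleft exact sequence of cocommutative Hopf algebras is amenable if and only if both ends are.
\item[(iii)] \cite[Lemma 1.1]{Ba4} If the $V$-space $M$ is $\lambda$-expanding, then so is $W\otimes M$ for every $V$-space $W$. \qed
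\end{enumerate}
\end{theorem}

Here (iii) is the case of the cited lemma in which the Hopf algebra is $\ku\langle V\rangle$, with $V$ primitive, and the test subcoalgebra is $\ku+V$.

\smallskip
Fix an ordered basis of $L$. A \emph{crossed product} $T=R*U(L)$ is an algebra with a subalgebra $R$ and a linear map $L\to T$, $x\mapsto\bar x$, such that
$$[\bar x,R]\subseteq R,\qquad[\bar x,\bar x']-\overline{[x,x']}\in R\qquad(x,x'\in L),$$
and such that the ordered monomials in the images of the basis form a basis of $T$ as a left and as a right $R$-module \cite[1.7.12]{MR}. These are the Hopf crossed products $R\#_\sigma U(L)$, see \cite[Chapter 7]{Mo}. The filtration by degree has associated graded algebra $R\otimes\Sym L$, so $T$ is a domain if $R$ is. The coaction is the algebra map
$$\delta:T\to T\otimes U(L),\qquad\delta(r)=r\otimes1,\qquad\delta(\bar x)=\bar x\otimes1+1\otimes x.$$
Let $\gamma:U(L)\to T$ be the linear map sending each ordered monomial to the corresponding monomial in $T$. It is colinear. Hence, for a finite dimensional subcoalgebra $C\subseteq U(L)$,
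$$T_C:=\delta^{-1}(T\otimes C)=\gamma(C)R$$
is a free right $R$-module of rank $\dim C$. These modules exhaust $T$, and $T_CT_{C'}\subseteq T_{CC'}$.

\subsection{Expansion in the enveloping algebra}

In a non-amenable algebra one obtains arbitrarily large expansion by taking products of generators. Theorem \ref{th:system} requires such expansion from elements of $L$ itself. The next proof uses the minimal subspace method of Petridis \cite{Pe} for Pl\"unnecke's inequality; see \cite{Le} for its linear version.

\begin{proposition}\label{prop:amplify}
If $L$ is not amenable, then for every $\lambda>1$ there is a finite dimensional $V\subseteq L$ such that $U(L)$, with left multiplication, is a $\lambda$-expanding $V$-space.
\end{proposition}

\begin{proof}
Suppose that no such $V$ exists for some $\lambda$. We show that $L$ is amenable. Fix $\epsilon>0$ and a finite dimensional $V_1\subseteq L$. Let $V_w$ be the span of the Lie monomials of length at most $w$ in elements of $V_1$, and put $\lambda_w=2\lambda w^2$. Choose $w_0$ such that $\lambda_w\le(1+\epsilon/2)^w$ for $w>w_0$, and let $D=\sum_{w\le w_0}\dim V_w$.

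Let $n\ge1$. By assumption there is a finite dimensional $A\ne0$ in $U(L)$ with $\dim V_nA\le\lambda\dim A$, and therefore with
$$\sum_{w=1}^nw^{-2}\dim V_wA\le2\lambda\dim A.$$
Take $A\neq 0$ of least dimension satisfying the last inequality. Every proper subspace $A'\subset A$ satisfies the reverse inequality. Subtracting, we get
$$\dim(V_wA/V_wA')\le\lambda_w\dim(A/A')\qquad(A'\subseteq A,\ w\le n).$$
Let $Y$ be a finite dimensional vector space and $N\subseteq Y\otimes A$ a subspace, and let $V_w$ act on the second factor only. A complete flag in $Y$ associates to $N$ subspaces $A_i\subseteq A$ of leading coefficients, with $\sum_i\dim A_i=\dim N$. The spaces of leading coefficients of $V_wN$ contain the $V_wA_i$. Hence
\begin{equation}\label{eq:petridis}
\dim\frac{Y\otimes V_wA}{V_wN}\le\lambda_w\dim\frac{Y\otimes A}{N}.
\end{equation}

Let $G(a,r)$ be the sum of the spaces $V_{w_1}\cdots V_{w_s}A$ with $0\le s\le r$ and $\sum_iw_i\le a$, and put $G(a,-1)=0$. For a partition $\mu=(\mu_1,\dots,\mu_r)$ of size $|\mu|\le n$, let $d(\mu)$ be the dimension of the image of $V_{\mu_1}\cdots V_{\mu_r}A$ modulo $G(|\mu|,r-1)$. Since $[V_v,V_w]\subseteq V_{v+w}$, the $r$ factors of a product may be permuted without changing its image. Clearly $d(\emptyset)=\dim A$ and
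$$\dim(\ku+V_1)^nA\le\dim G(n,n)\le\sum_{|\mu|\le n}d(\mu).$$

Suppose that $\mu'$ is obtained by adding a part $w$ to $\mu$, with $|\mu'|\le n$. Let $Y=V_{\mu_1}\cdots V_{\mu_r}$, and let $N$ be the kernel of the multiplication map $Y\otimes A\to U(L)/G(|\mu|,r-1)$. If $\sum_iy_i\otimes a_i\in N$ and $x\in V_w$, then
$$\sum_iy_ixa_i=x\sum_iy_ia_i-\sum_i[x,y_i]a_i\in G(|\mu'|,r).$$
So the multiplication map $Y\otimes V_wA\to U(L)/G(|\mu'|,r)$ kills $V_wN$. Its image has dimension $d(\mu')$, and \eqref{eq:petridis} gives $d(\mu')\le\lambda_wd(\mu)$.

We use this estimate for the parts greater than $w_0$. The factors coming from the remaining parts can be written, after permuting them, as ordered monomials in bases of $V_1,\dots,V_{w_0}$ with exponents at most $n$. There are at most $(n+1)^D$ such monomials. Thus
$$d(\mu)\le(n+1)^D(1+\epsilon/2)^n\dim A.$$
The number of partitions of size at most $n$ is $\exp(O(\sqrt n))$. So for large $n$ we have $\dim(\ku+V_1)^nA\le(1+\epsilon)^n\dim A$. Hence for some $j<n$ the space $A'=(\ku+V_1)^jA$ satisfies $\dim(A'+V_1A')\le(1+\epsilon)\dim A'$.
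\end{proof}

\subsection{The strong rank condition}

We can now prove our first main result.

\begin{theorem}\label{th:src}
Assume that $\ku$ has characteristic $0$ and let $T=R*U(L)$ be any crossed product. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ satisfies the strong rank condition.
\item[(ii)] $R$ satisfies the strong rank condition and $L$ is amenable.
\end{enumerate}
The implication {\rm(ii)} $\Rightarrow$ {\rm(i)} holds in any characteristic.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) This is Tamari's counting argument. Let $X$ be an $n\times m$ matrix over $T$ with $n<m$. Its entries lie in $T_C$ for some finite dimensional subcoalgebra $C$ containing $1$. By Theorem \ref{th:bartholdi}(i) there is a finite dimensional subcoalgebra $F$ with $n\dim CF<m\dim F$. Then $X:T_F^m\to T_{CF}^n$ is a map of free right $R$-modules whose source has the larger rank. Hence it is not injective.

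\medskip
(i) $\Rightarrow$ (ii) Since $T$ is free as a left $R$-module, a matrix over $R$ that is injective on $R^m$ is injective on $T^m$. So $R$ satisfies the strong rank condition.

Suppose that $L$ is not amenable. By Proposition \ref{prop:amplify}, $U=U(L)$ is a $2^{17}$-expanding $V$-space for some $V\subseteq L$. Make $T$ a $V$-space by letting $x$ act as left multiplication by $\bar x$. By Theorem \ref{th:bartholdi}(iii), $T\otimes U$ is $2^{17}$-expanding. The injective algebra map
$$(\delta\otimes\id)\delta:T\to(T\otimes U)\otimes U$$
sends $\bar x$ to $\bar x\otimes1\otimes1+1\otimes x\otimes1+1\otimes1\otimes x$. It is therefore an embedding of $V$-spaces. Theorem \ref{th:system}, with $M=T\otimes U$ and $N=U$, gives an $n\times m$ matrix over $\ku\langle V\rangle$, with $n<m$, that acts injectively on $T^m$. Its image under the algebra map $\ku\langle V\rangle\to T$, $x\mapsto\bar x$, contradicts (i).
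\end{proof}

\begin{remark}
When the cocycle is nontrivial, $T$ is not an $L$-module under $x\mapsto\bar x$, and it may have no homomorphism to $\ku$ or to $U(L)$. Passing to $R\otimes\Sym L$ forgets the bracket of $L$. This is why Theorem \ref{th:system} is formulated over $\ku\langle V\rangle$, for arbitrary expanding spaces.
\end{remark}

\begin{corollary}\label{cor:cocomm}
Let $\ku$ be algebraically closed of characteristic $0$, $H$ a cocommutative Hopf algebra and $R\subseteq T$ a cleft $H$-extension of a domain $R$. Then $T$ satisfies the strong rank condition if and only if $R$ is right Ore and $H$ is amenable.
\end{corollary}

\begin{proof}
By the Cartier--Gabriel--Kostant theorem, $H=U(L)\#\ku G$. The projection $H\to\ku G$ gives a $G$-grading of $T$. Its identity component $T_1$ is a crossed product $R*U(L)$, hence a domain. The cleaving map sends $g\in G$ to a unit in $T_g$, so the grading is strong. By the theorem of Kropholler and Lorensen recalled in the Introduction \cite[Theorem A]{KL}, $T$ satisfies the strong rank condition if and only if $T_1$ does and $G$ is amenable. By Theorem \ref{th:src} this means that $R$ is right Ore and that $L$ and $G$ are amenable. Finally, $G$ is amenable if and only if $\ku G$ is \cite{Ba1}, and Theorem \ref{th:bartholdi}(ii) applies.
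\end{proof}

\subsection{Noetherian crossed products}

The \emph{inner rank} of a matrix is the least $r$ such that it is the product of a matrix with $r$ columns and a matrix with $r$ rows. A square matrix is \emph{full} if its inner rank equals its size. We recall three facts, valid over any field.

\begin{enumerate}
\item[(a)] The universal localization of a free algebra at its full matrices is a division algebra, its \emph{free field}. The rank of a matrix over the free field equals its inner rank over the free algebra \cite[\S 7.5]{Co}.
\item[(b)] A universal localization of a left and right hereditary algebra, for instance of a free algebra, is left and right hereditary \cite{BD}.
\item[(c)] Let $P_1,\dots,P_r:\ku^s\to\ku^t$ be linear maps with $\dim\sum_iP_iW\ge\dim W$ for every subspace $W\subseteq\ku^s$. If $y_1,\dots,y_r$ are among the free generators of a free algebra, then $\sum_iP_iy_i$ has inner rank $s$ \cite[Theorem 1]{FR}.
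\end{enumerate}

Let $\fg$ be the free Lie algebra on the disjoint union of a basis of $L$ and a countably infinite set $\mathcal Y$. Let $\nn$ be the kernel of the surjection $\fg\to L$ that kills $\mathcal Y$, and let $x\mapsto\bar x$ be the linear section given by the basis. By the PBW theorem, the free algebra $U(\fg)$ is a crossed product $U(\nn)*U(L)$. By the Shirshov--Witt theorem $\nn$ is free, so $U(\nn)$ is a free algebra. Let $\mathcal D$ be its free field. Crossed products over such division algebras were used by Lichtman \cite{Li} to study free fields.

\begin{definition}
The \emph{generic crossed product} $\mathcal T(L)$ is the universal localization of $U(\fg)$ at the full matrices over $U(\nn)$.
\end{definition}

\begin{lemma}\label{lem:generic}
$\mathcal T(L)$ is a crossed product $\mathcal D*U(L)$. It is a left and right hereditary domain.
\end{lemma}

\begin{proof}
A derivation of $U(\nn)$ extends uniquely to its universal localization $\mathcal D$. So the adjoint action of $\fg$ extends to an action on $\mathcal D$, in which $n\in\nn$ acts as the commutator with $n$. In the smash product $\mathcal D\#U(\fg)$ put $z_n=1\#n-n\#1$ for $n\in\nn$. These elements commute with $\mathcal D$, and
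$$[1\#x,z_n]=z_{[x,n]},\qquad[z_n,z_{n'}]=z_{[n,n']}\qquad(x\in\fg,\ n,n'\in\nn).$$
Hence the left ideal $I$ that they generate is two-sided. By the PBW theorem, a basis of $\mathcal D\#U(\fg)$ over $\mathcal D$, on either side, is given by the products $uz$. Here $u$ is an ordered monomial in the lifts of the basis of $L$, and $z$ is an ordered monomial in the $z_n$, with $n$ running over a basis of $\nn$. The products with $z\ne1$ span $I$. Thus $T=(\mathcal D\#U(\fg))/I$ is a crossed product $\mathcal D*U(L)$, and in particular a domain.

Let $f:U(\fg)\to Q$ be an algebra map that inverts the full matrices over $U(\nn)$. Its restriction to $U(\nn)$ extends uniquely to $f':\mathcal D\to Q$. For $x\in\fg$, the derivations $a\mapsto[f(x),f'(a)]$ and $a\mapsto f'(x\cdot a)$ agree on $U(\nn)$, hence on $\mathcal D$. So $f$ and $f'$ define an algebra map on $\mathcal D\#U(\fg)$, which kills $I$. Therefore $f$ extends uniquely to $T$, that is, $T=\mathcal T(L)$. It is hereditary by (b).
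\end{proof}

This brings us to our second main result.

\begin{theorem}\label{th:noeth}
Let $L$ be a Lie algebra over any field. The following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is amenable.
\item[(ii)] $\mathcal T(L)$ is left and right Noetherian.
\item[(iii)] $\mathcal T(L)$ is right Ore.
\end{enumerate}
In characteristic $0$ they are also equivalent to:
\begin{enumerate}
\item[(iv)] Some crossed product $R*U(L)$ is right Noetherian.
\item[(v)] Some crossed product $R*U(L)$ satisfies the strong rank condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $T=\mathcal T(L)$.

\medskip
(i) $\Rightarrow$ (ii) By Lemma \ref{lem:generic} and the last assertion of Theorem \ref{th:src}, $T$ is a right Ore domain. Let $I\ne0$ be a right ideal. It is projective, so it has a dual basis $(a_i,f_i)$. Each $f_i:I\to T$ is left multiplication by an element of the quotient division ring, hence it is zero or injective. A fixed nonzero element of $I$ is killed by all but finitely many $f_i$. So only finitely many $f_i$ are nonzero, and $I$ is finitely generated. The same argument applies to $T^{\mathrm{op}}$, which is a crossed product of $\mathcal D^{\mathrm{op}}$ by $L^{\mathrm{op}}\cong L$.

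\medskip
(ii) $\Rightarrow$ (iii) is clear.

\medskip
(iii) $\Rightarrow$ (i) Suppose that $L$ is not amenable. By Proposition \ref{prop:amplify}, $U(L)$ is $2$-expanding for some $V\subseteq L$, with basis $\xi_1,\dots,\xi_c$. Put $\xi_0=\bar\xi_0=1$, choose distinct elements $y_{ij}\in\mathcal Y$, and set
$$X_j=\sum_{i=0}^cy_{ij}\,\bar\xi_i\in U(\fg),\qquad j=1,2.$$
Let $C\subseteq U(L)$ be a finite dimensional subcoalgebra and $C'=C+VC$. The row $(X_1\ X_2)$ maps $T_C^2$ to $T_{C'}$. Take right $\mathcal D$-bases of these spaces by applying $\gamma$ to bases of $C$ and $C'$. The matrix $P$ of the map then has entries in $U(\nn)$, because it can be computed inside $U(\fg)=U(\nn)*U(L)$.

Consider the algebra map $U(\fg)\to U(L)\otimes\ku\langle\mathcal Y\rangle$ given by $\bar x\mapsto x\otimes1$ and $y\mapsto1\otimes y$. It sends $\gamma(u)$ to $u\otimes1$, and $U(\nn)$ into $1\otimes\ku\langle\mathcal Y\rangle$. So it sends $P$ to $\sum_{i,j}P_{ij}y_{ij}$, where
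$$P_{ij}:C^2\to C',\qquad P_{ij}(u_1,u_2)=\xi_iu_j.$$
Let $W\subseteq C^2$ be a subspace and $A\subseteq C$ the sum of its two projections. Then
$$\dim\sum_{i,j}P_{ij}W=\dim(A+VA)\ge2\dim A\ge\dim W.$$
By (c), the image of $P$ has inner rank $2\dim C$. Homomorphisms do not increase the inner rank, so $P$ also has inner rank $2\dim C$. By (a), $P$ is injective over $\mathcal D$. Since $C$ was arbitrary, $(X_1\ X_2)$ is injective on $T^2$, and $T$ is not right Ore.

\medskip
Finally, (ii) $\Rightarrow$ (iv) by Lemma \ref{lem:generic}, and (iv) $\Rightarrow$ (v) is clear. In characteristic $0$, (v) $\Rightarrow$ (i) by Theorem \ref{th:src}.
\end{proof}

\begin{examples}
A Lie algebra whose finitely generated subalgebras have subexponential growth is amenable \cite{Ba3}.

\smallskip
(1) The Witt algebra has a hereditary Noetherian crossed product over a division algebra, although in characteristic $0$ its enveloping algebra is not Noetherian \cite{SW}. Thus the statement conjectured in \cite{SW} fails for crossed products.

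\smallskip
(2) If $L$ is abelian of infinite dimension, then $\mathcal T(L)$ is a Noetherian domain whose associated graded algebra is a polynomial ring over $\mathcal D$ in infinitely many variables. So a Lie algebra with a Noetherian crossed product need not be finitely generated.
\end{examples}

Characteristic $0$ is used in an essential way only in Proposition \ref{prop:detect}, through Hermitian inner products. We leave two questions open.

\begin{question}
Does Theorem \ref{th:src} hold in positive characteristic?
\end{question}

\begin{question}
Let $H$ be a Hopf algebra, not necessarily cocommutative, that has a Noetherian cleft extension. Is $H$ amenable?
\end{question}

\end{document}
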